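\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs,enumitem,framed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An Elementary Nearly Quadratic-Time FPTAS for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Lian, Mao, and Zhang, and independently Mao, proved that Knapsack has a
deterministic fully polynomial-time approximation scheme (FPTAS) with running time
$\widetilde{O}(n+(1/\eps)^2)$. Both proofs depend on theorems about dense subset sums.
We give a short, self-contained proof, with running time
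$O(n\log n+(1/\eps)^2\log^3(2/\eps))$. We group the items into classes of nearly equal
profit and allow fractional items, requiring only that the number of items taken from
each class be an integer. This relaxation has a small gap, and one dynamic program solves
it to the required accuracy. No additive combinatorics or proximity bound is needed.
\end{abstract}

\section{Introduction}
An instance of Knapsack consists of a capacity $t$ and a set $I$ of $n$ items with
weights $w_i$ and profits $p_i$. A subset is feasible if it weighs at most $t$, and $\opt$
denotes the largest profit of a feasible subset. The problem is NP-hard, but it admits a
fully polynomial-time approximation scheme (FPTAS): a feasible subset of profit at least
$\opt/(1+\eps)$ can be found in time polynomial in $n$ and $1/\eps$.
Table~\ref{table:history} shows how the exponent of $1/\eps$ came down to
two.\footnote{The notation $\widetilde{O}(\cdot)$ omits factors polylogarithmic in $n$ and
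$1/\eps$.}

\begin{table}[!ht]
\centering
\caption{Selected FPTASes for Knapsack, down to exponent two. The scheme marked \dag{} is
randomized. For subquadratic schemes, see Section~\ref{sec:related}.}
\label{table:history}
\begin{tabular}{cc}
\toprule
Running time & Reference\\
\midrule
$\widetilde{O}(n+(1/\eps)^4)$ & Ibarra and Kim~\cite{IK75}; Lawler~\cite{Law79}\\
$\widetilde{O}(n+(1/\eps)^3)$ & Kellerer and Pferschy~\cite{KP04}\\
$\widetilde{O}(n+(1/\eps)^{12/5})$ & Chan~\cite{Chan18}\\
$\widetilde{O}(n+(1/\eps)^{9/4})$ & Jin~\cite{Jin19}\\
$\widetilde{O}(n+(1/\eps)^{11/5})$ \dag & Deng, Jin, and Mao~\cite{DJM23}\\
$\widetilde{O}(n+(1/\eps)^2)$ & Chen, Lian, Mao, and Zhang~\cite{CLMZ24}; Mao~\cite{Mao24}\\
$O(n\log n+(1/\eps)^2\log^3(2/\eps))$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

The two original proofs of the quadratic bound use substantial machinery. Chen, Lian,
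Mao, and Zhang~\cite{CLMZ24} derive a proximity bound from the dense subset sum theorems
of Bringmann and Wellnitz~\cite{BW21}. They apply it separately on many intervals of
capacities and assemble the pieces with the merging lemmas of Chan~\cite{Chan18}.
Mao~\cite{Mao24} recursively applies an exchange lemma from~\cite{DJM23}, which rests on
the same additive combinatorics. He combines it with a number-theoretic algorithm of Chan
and a geometric divide-and-conquer procedure. We prove the bound without these tools.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a Knapsack instance and $\eps\in(0,1]$,
returns a feasible set of profit at least $\opt/(1+\eps)$ in
$O(n\log n+\frac{1}{\eps^2}\log^3\frac{2}{\eps})$ time.
\end{theorem}

As usual, time counts arithmetic operations (including rounding) and comparisons. The
bound does not depend on the magnitudes of the weights or profits. Apart from sorting and
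basic data structures, the proof assumes only the textbook facts about the greedy
algorithm recalled in Section~\ref{sec:notation}.

\subsection{Technique Overview}
Let $q=\Theta(1/\eps)$, and scale the profits so that $\opt$ is about $q^2$. We can then
afford an additive error of $O(q)$. Class $j$ consists of the items with profit in
$[jq,(j+1)q)$.

\paragraph{Keeping Only the Counts Integral}
We allow fractional items, provided that the fractions in each class $j\geq1$ add up to an
integer. Such a solution can be rounded at a loss of at most $q$ \emph{in total}, however
many classes it uses. Indeed, all fractional values can be pushed into two items of one
class, and their profits differ by less than $q$. The benefit of the relaxation is
convexity: once we decide to take $k$ items from class $j$, their least weight is a convex
function of the required profit. This function is needed only near the profit of the $k$
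most efficient items of the class, where we approximate it by binary search on a Lagrange
multiplier.

\paragraph{A Separate Grid for Each Transition}
We add the classes one by one to a table indexed by the profits $0,\ldots,q^2$. Taking $k$
items from class $j$ earns at least $jkq$, so this transition can afford an error of
$O(jk)$. It therefore reads and writes only the entries at multiples of $jk$, and by
convexity it takes $\widetilde{O}(q^2/(jk))$ time. A solution is charged only for the
transitions it uses. The total time is
\[
  \sum_{j,k\leq q}\widetilde{O}\Big(\frac{q^2}{jk}\Big)=\widetilde{O}(q^2).
\]

\subsection{Further Related Work}\label{sec:related}
\paragraph{Origins of the Ingredients}
The closest earlier idea is due to Mao~\cite{Mao24}. He replaces parts of a profit function
by chords within narrow profit windows and shows that the errors do not accumulate,
extending a sparsification for Subset Sum~\cite{KMPS03,BN21}. Our relaxation obtains this
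effect directly on the items. The profit classes and their rounding follow Kellerer and
Pferschy~\cite{KP99,KP04}, and the greedy treatment of tiny items goes back
to~\cite{IK75}. Lemma~\ref{lem:round} is the usual argument about basic solutions, familiar
from multiple-choice and cardinality-constrained Knapsack~\cite{SZ79,CKPP00}. Convolution
with a convex sequence was applied to items of equal profit in~\cite{KP04,Chan18}, and
interpolating between two Lagrangian optima is a standard device. What we add is the
combination of the count relaxation with a grid that depends on the transition.

\paragraph{Recent Developments}
Vaughn~\cite{Vau26} simplified the proximity approach to \emph{exact} Knapsack, deriving
its additive-combinatorial step from Kneser's theorem. Alman and Vassilevska
Williams~\cite{AV26} refuted the $(\min,+)$-convolution hypothesis, under which the
exponent two had been optimal. Chen, Lian, Mao, and Zhang~\cite{CLMZ26} then obtained a
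randomized $\widetilde{O}(n+(1/\eps)^{1.981})$-time FPTAS for polynomially bounded inputs,
building on their proximity decomposition. A revised version of that preprint transfers
every convolution exponent $\rho\in[1,2]$ to Knapsack deterministically and without loss,
which for $\rho=2$ gives the quadratic bound again. We have seen only the statement of
this last result, so we make no comparison with its proof. Our aim is a simple argument
for the quadratic bound, not the smallest exponent.

\subsection{Paper Outline}
Sections~\ref{sec:notation} and~\ref{sec:convex} collect notation and a standard
subroutine. Section~\ref{sec:reduce} forms the classes, and Section~\ref{sec:relax}
analyzes the relaxation. Section~\ref{sec:alg} gives the dynamic program and completes the
proof. Section~\ref{sec:conclusion} contains closing remarks.

\section{Notation}\label{sec:notation}
We assume that $0<w_i\leq t$ and $p_i>0$ for all $i$, since any other item can be taken or
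discarded at once. A \emph{vector on} $J\subseteq I$ is an $x\in[0,1]^I$ that is zero
outside $J$. Its profit, weight, and \emph{count} are
\[
  p(x)=\sum_i p_ix_i,\qquad w(x)=\sum_i w_ix_i,\qquad |x|=\sum_i x_i .
\]
We identify sets with their indicator vectors.

Order the items by non-increasing \emph{efficiency} $p_i/w_i$, breaking ties by index. For
$0\leq y\leq p(J)$, the \emph{greedy vector} of profit $y$ on $J$ takes the items of $J$ in
this order, the last one possibly in part, until the profit equals $y$. It has the least
weight among all vectors of profit $y$ on $J$. Also, the better of the longest feasible
prefix of $I$ and the most profitable single item has profit at least $\opt/2$.
See~\cite[Chapter~2]{KPP04} for these facts.

\section{Convolution with a Convex Sequence}\label{sec:convex}
The following lemma is well known. Matrix searching~\cite{AKMSW87} would remove the
logarithm, but we do not need it.

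\begin{lemma}\label{lem:conv}
Let $A$ and $G$ be real-valued functions, each defined on a non-empty interval of at most
$N$ integers, and let $G$ be convex. All values $C(c)=\min\{A(a)+G(b):a+b=c\}$, together
with minimizers, can be computed in $O(N\log(2N))$ time.
\end{lemma}
\begin{proof}
Let $a(c)$ be the smallest minimizing $a$ for $c$. We claim that $a(c)$ is non-decreasing.
Suppose that $c<c'$ but $a=a(c)>a(c')=a'$. Then $c-a'$ and $c'-a$ lie between $c-a$ and
$c'-a'$, and the two pairs have the same sum. By convexity,
\[
  \big(A(a')+G(c-a')\big)+\big(A(a)+G(c'-a)\big)\leq C(c)+C(c').
\]
This is impossible, as the first bracket exceeds $C(c)$ and the second is at least $C(c')$.

Now find $a(c)$ for the middle value of $c$ by a scan. Recurse on the smaller values of $c$
with candidates $a\leq a(c)$, and on the larger values with candidates $a\geq a(c)$. Each
of the $O(\log(2N))$ levels takes $O(N)$ time.
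\end{proof}

\section{Reducing the Problem}\label{sec:reduce}
For an integer $q\geq2$, let $\mathrm{RP}(q)$ be the following problem.
\begin{quote}
We are given a Knapsack instance with $\opt\leq q^2$. Its items form the \emph{classes}
$I_j=\{i:jq\leq p_i<(j+1)q\}$ for $j=0,\ldots,q$. For $j\geq1$, every profit in $I_j$ is a
multiple of $j$. Find a feasible set of profit at least $\opt-5q$.
\end{quote}
In particular, a class $I_j$ with $j\geq1$ has at most $\lceil q/j\rceil$ distinct profits.

\begin{lemma}\label{lem:reduce}
If $\mathrm{RP}(q)$ can be solved deterministically in $O(n\log n+q^2\log^3q)$ time, then
Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $q=\lceil24/\eps\rceil$. Using the greedy $2$-approximation, scale the profits so that
$q^2/2\leq\opt\leq q^2$. Every item is feasible on its own, so it belongs to one of
$I_0,\ldots,I_q$. For $j\geq1$, round each profit in $I_j$ down to a multiple of $j$. The
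item stays in its class and loses less than $j\leq p_i/q$, so the optimum drops by at most
$q$. A solution of $\mathrm{RP}(q)$ therefore has unrounded profit at least
$\opt-6q\geq(1-12/q)\opt\geq(1-\eps/2)\opt\geq\opt/(1+\eps)$.
\end{proof}

From now on we fix an instance of $\mathrm{RP}(q)$. Profits, efficiencies, and $\opt$ refer
to this instance.

\section{A Relaxation with Integral Counts}\label{sec:relax}
Call a vector $x$ \emph{class-integral} if $\sum_{i\in I_j}x_i$ is an integer for every
$j\geq1$. Such vectors are almost as good as sets.

\begin{lemma}\label{lem:round}
Given a class-integral vector $x$, we can find in $O(n)$ time a set $S$ with
$w(S)\leq w(x)$ and $p(S)\geq p(x)-q$.
\end{lemma}
\begin{proof}
Add to $I_0$ a dummy item of weight and profit zero, and choose its coordinate so that the
sum over $I_0$ is an integer too. Now no class has exactly one fractional coordinate.

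Suppose that at least three coordinates are fractional. Then there are two different pairs
$\{i,i'\}$ and $\{h,h'\}$ of fractional coordinates, each pair lying within a class. (The
pairs may overlap.) The differences of unit vectors $e_i-e_{i'}$ and $e_h-e_{h'}$ are
linearly independent, so some linear combination $u\neq0$ of them has $w(u)=0$. Choose its
sign so that $p(u)\geq0$, and move $x$ in direction $u$ until one more coordinate reaches
$0$ or $1$. The weight and all class sums stay the same, and the profit does not decrease.
If the fractional coordinates are listed class by class, a move takes constant time.

After $O(n)$ moves, either $x$ is integral, or it has exactly two fractional coordinates.
In the latter case they lie in one class and add up to $1$. Take the lighter of the two
items and drop the other. This does not increase the weight, and it loses less than $q$,
because the two profits differ by less than $q$. Finally, discard the dummy item.
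\end{proof}

Call a pair $(j,k)$ of positive integers \emph{admissible} if $k\leq|I_j|$ and $jk\leq q$.
Let $P_{j,k}$ be the total profit of the $k$ most efficient items of $I_j$. The next lemma
shows that count $k$ is needed only for profits close to $P_{j,k}$.

\begin{lemma}\label{lem:window}
Let $j\geq1$, and let $S\subseteq I_j$ be a non-empty feasible set of profit $y$. There are
an admissible pair $(j,k)$ and a vector $x$ on $I_j$ with $|x|=k$, $p(x)=y$, and
$w(x)\leq w(S)$, such that
\[
  jk\leq y/q\qquad\text{and}\qquad |y-P_{j,k}|\leq2jq .
\]
\end{lemma}
\begin{proof}
Let $x^0$ be the greedy vector of profit $y$ on $I_j$. Every point of the segment from
$x^0$ to $S$ has profit $y$ and weight at most $w(S)$. Let $x$ be the first point of the
segment whose count $k$ is an integer; it exists because $|S|$ is an integer. By
continuity, $k$ is $|x^0|$ rounded up or down. Hence the set of the $k$ most efficient
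items differs from $x^0$ in at most one coordinate, and $|y-P_{j,k}|\leq(j+1)q\leq2jq$.
Moreover, $k\geq1$ because $y>0$, and $jkq\leq p(x)=y\leq q^2$.
\end{proof}

\section{The Algorithm}\label{sec:alg}
\subsection{Dealing with a Single Class}
Let $Y_{j,k}$ be the total profit of the $k$ most profitable items of $I_j$. No vector of
count $k$ on $I_j$ has a larger profit. All the numbers $P_{j,k}$ and $Y_{j,k}$ are obtained
by sorting and taking prefix sums.

\begin{lemma}\label{lem:class}
For each admissible pair $(j,k)$ there is a convex function $g_{j,k}$ on $[0,Y_{j,k}]$ such
that, for every $y$ in this interval,
\begin{enumerate}[label={\normalfont(\roman*)}]
\item every vector $x$ on $I_j$ with $|x|=k$ and $p(x)\geq y$ has $w(x)\geq g_{j,k}(y)$;
\item some vector $x$ on $I_j$ with $|x|=k$ and $p(x)\geq(1-\frac1q)y$ has
$w(x)\leq g_{j,k}(y)$.
\end{enumerate}
After $O(n\log n)$ preprocessing time, shared by all pairs, the value $g_{j,k}(y)$ and the
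vector in {\normalfont(ii)} can be computed in $O((q/j+k\log q)\log(nq))$ time.
\end{lemma}

The proof is a binary search over Lagrange multipliers. To keep its length independent of
the magnitudes of the weights, we search in a fixed set. Call a number \emph{critical} if it
equals $(w_i-w_h)/(p_i-p_h)$ for two items with $p_i>p_h$ in a common class $I_j$, $j\geq1$.

\begin{lemma}\label{lem:multipliers}
There is a set $\Lambda$ of $O(n^2q^2)$ numbers with the following properties. Its minimum
is $0$, and no critical number exceeds its maximum. If $\lambda<\lambda'$ are consecutive
in $\Lambda$ and $(\lambda,\lambda']$ contains a critical number, then
$\lambda\geq(1-\frac1q)\lambda'$. After $O(n\log n)$ preprocessing time, the element of any
given rank can be computed in constant time.
\end{lemma}
\begin{proof}
Sort all weights, and call the differences between consecutive weights \emph{gaps}. Mark
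the number $0$, and mark $nd$ for every gap $d$. Cut each interval between consecutive
distinct marks into $nq^2$ equal parts, and let $\Lambda$ consist of the marks and the cut
points. Only the sorted marks are stored.

Let $\gamma=(w_i-w_h)/(p_i-p_h)$ be a positive critical number, and let $d$ be the largest
gap between $w_h$ and $w_i$. Since $d\leq w_i-w_h\leq nd$ and $1\leq p_i-p_h\leq q$, we
have $d/q\leq\gamma\leq nd\leq\max\Lambda$. As $nd$ is a mark, the part
$(\lambda,\lambda']$ containing $\gamma$ was cut from a subinterval of $[0,nd]$. Thus
$\lambda'-\lambda\leq d/q^2\leq\gamma/q\leq\lambda'/q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
For $\lambda\geq0$, order $I_j$ by increasing $w_i-\lambda p_i$, breaking ties in favor of
larger profit and then by index. Let $T_\lambda$ consist of the first $k$ items. It
minimizes $w(x)-\lambda p(x)$ over all vectors $x$ of count $k$ on $I_j$. Define
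\[
  \varphi_y(\lambda)=w(T_\lambda)+\lambda\big(y-p(T_\lambda)\big),
  \qquad g_{j,k}(y)=\max_{\lambda\in\Lambda}\varphi_y(\lambda).
\]
As a maximum of affine functions of $y$, the function $g_{j,k}$ is convex. For $x$ as
in~(i), we have $w(x)\geq w(x)+\lambda(y-p(x))\geq\varphi_y(\lambda)$ for all
$\lambda\geq0$. This proves~(i).

\emph{Computing the value.} Items of equal profit have the same relative order for every
$\lambda$, so we keep $I_j$ as at most $\lceil q/j\rceil$ presorted lists. Merging their
fronts with a heap yields $T_\lambda$ in $O(q/j+k\log q)$ time. If $p_i>p_h$, then $i$
precedes $h$ exactly when $\lambda$ is at least their critical number. In particular,
$p(T_{\max\Lambda})=Y_{j,k}\geq y$.

For all $\lambda,\mu\geq0$, the minimality of $T_\mu$ gives
\begin{equation}\label{eq:tangent}
  \varphi_y(\mu)\leq\varphi_y(\lambda)+(\mu-\lambda)\big(y-p(T_\lambda)\big).
\end{equation}
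Adding this inequality to its copy with $\lambda$ and $\mu$ exchanged shows that
$p(T_\lambda)$ is non-decreasing in $\lambda$. A binary search with $O(\log(nq))$ steps
therefore finds the smallest $\lambda'\in\Lambda$ with $p(T_{\lambda'})\geq y$. If
$\lambda'=0$, then $g_{j,k}(y)=w(T_0)$ by~\eqref{eq:tangent}, and $x=T_0$ satisfies~(ii).
Otherwise, let $\lambda$ be the predecessor of $\lambda'$ in $\Lambda$, and write
$T=T_\lambda$ and $T'=T_{\lambda'}$. Since $p(T)<y\leq p(T')$, applying~\eqref{eq:tangent}
at $\lambda$ and at $\lambda'$ gives
$g_{j,k}(y)=\max\{\varphi_y(\lambda),\varphi_y(\lambda')\}$.

\emph{Computing the vector.} As $T\neq T'$, the orders for $\lambda$ and $\lambda'$ differ,
so $(\lambda,\lambda']$ contains a critical number. By Lemma~\ref{lem:multipliers},
$\lambda/\lambda'\geq1-\frac1q$. Let
\[
  x=(1-\theta)T+\theta T',\qquad\text{where}\quad
  \theta=\frac{\lambda}{\lambda'}\cdot\frac{y-p(T)}{p(T')-p(T)}\in[0,1].
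\]
Then $|x|=k$ and $p(x)=p(T)+\frac{\lambda}{\lambda'}(y-p(T))\geq(1-\frac1q)y$. The
minimality of $T'$ gives $w(T')-w(T)\leq\lambda'(p(T')-p(T))$, and hence
$w(x)\leq w(T)+\lambda(y-p(T))=\varphi_y(\lambda)\leq g_{j,k}(y)$.
\end{proof}

\subsection{Dealing with All Classes}
The dynamic program maintains a growing collection of \emph{states} $(z,v)$, where
$z\in\{0,\ldots,q^2\}$ stands for a profit and $v$ for a weight. Let
\[
  F(z)=\min\{v:(z',v)\text{ is in the collection and }z'\geq z\},
\]
with $\min\emptyset=+\infty$. We use a balanced binary tree with leaves $0,\ldots,q^2$, in
which every node records the lightest state below it. Inserting a state takes $O(\log q)$
time, and so does finding a state that attains $F(z)$.

\begin{framed}
\noindent\textbf{Round $0$.} For each integer $z$ with $0\leq z\leq\min\{q^2,p(I_0)\}$,
insert $(z,v)$, where $v$ is the weight of the greedy vector of profit $z$ on $I_0$.

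\medskip
\noindent\textbf{Round $j$, for $j=1,\ldots,q$.} For each admissible pair $(j,k)$, let
$s=jk$ and compute
\begin{align*}
  A(a)&=F(sa) &&\text{for integers $a$ with $0\leq sa\leq q^2$ and $F(sa)<\infty$},\\
  G(b)&=g_{j,k}(sb) &&\text{for integers $b$ with $0\leq sb\leq Y_{j,k}$ and
  $|sb-P_{j,k}|\leq3jq$}.
\end{align*}
Compute $C(c)=\min\{A(a)+G(b):a+b=c\}$ by Lemma~\ref{lem:conv}. Create the state
$(sc,C(c))$ for each $c$ in the domain of $C$ with $sc\leq q^2$. Insert the new states only
at the end of the round, after all $k$ have been processed.
\end{framed}

Lemma~\ref{lem:conv} applies here. The domain of $A$ is an interval containing $0$, since
$F$ is non-decreasing. The function $G$ is convex, and its domain is an interval containing
$\lfloor P_{j,k}/s\rfloor$. With each new state we record $j$, $k$, the minimizing $b$, and
a pointer to the state that attained $A(c-b)$.

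\begin{lemma}\label{lem:sound}
For every state $(z,v)$ of round $j$, there is a class-integral vector $x$ on
$I_0\cup\cdots\cup I_j$ with $w(x)\leq v$ and $p(x)\geq(1-\frac1q)z$.
\end{lemma}
\begin{proof}
In round $0$, take the greedy vector. A state of round $j\geq1$ has the form
$(sa+sb,\,v'+g_{j,k}(sb))$, where $(z',v')$ is a state of an earlier round and $z'\geq sa$.
By induction, $(z',v')$ has a suitable vector on $I_0\cup\cdots\cup I_{j-1}$. Add to it the
vector on $I_j$ that Lemma~\ref{lem:class}(ii) gives for $y=sb$.
\end{proof}

\begin{lemma}\label{lem:complete}
After round $q$, some state $(z,v)$ has $v\leq t$ and $z\geq\opt-2q-1$.
\end{lemma}
\begin{proof}
Let $S$ be an optimal set, and let $S_j=S\cap(I_0\cup\cdots\cup I_j)$. We show by induction
that after round $j$ the collection contains a state $(z,v)$ with
\[
  v\leq w(S_j)\qquad\text{and}\qquad (1-\tfrac2q)\,p(S_j)-1\leq z\leq p(S_j).
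\]
For $j=q$ this proves the lemma, since $p(S)=\opt\leq q^2$. For $j=0$, take the state with
$z=\lfloor p(S_0)\rfloor$.

Let $j\geq1$, and let $(z,v)$ be the state for $j-1$. If $S\cap I_j$ is empty, the same
state works. Otherwise, let $y=p(S\cap I_j)$, and apply Lemma~\ref{lem:window} to
$S\cap I_j$ to get $k$ and $x$. Then $s=jk\leq y/q\leq q$. Put $a=\lfloor z/s\rfloor$ and
$b=\lfloor y/s\rfloor$. Clearly $A(a)\leq v$. The value $G(b)$ is defined, because
$sb\leq y=p(x)\leq Y_{j,k}$ and $|sb-P_{j,k}|\leq2jq+s\leq3jq$. By
Lemma~\ref{lem:class}(i), $G(b)\leq w(x)\leq w(S\cap I_j)$. Finally,
\[
  z+(1-\tfrac2q)y\leq z+y-2s\leq s(a+b)\leq z+y\leq p(S_j)\leq q^2 .
\]
So round $j$ creates a state with profit $s(a+b)$ in the required range and with weight
$C(a+b)\leq A(a)+G(b)\leq w(S_j)$.
\end{proof}

\subsection{Putting Things Together}
\begin{lemma}\label{lem:solve}
$\mathrm{RP}(q)$ can be solved deterministically in $O(n\log n+q^2\log^3q)$ time.
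\end{lemma}
\begin{proof}
Run the dynamic program, and among the states $(z,v)$ with $v\leq t$ choose one with the
largest $z$. Follow its pointers to build the vector $x$ of Lemma~\ref{lem:sound}, and
round $x$ by Lemma~\ref{lem:round}. The resulting set is feasible. By
Lemma~\ref{lem:complete}, its profit is at least
\[
  (1-\tfrac1q)z-q\geq z-2q\geq\opt-4q-1\geq\opt-5q .
\]

Preprocessing and round $0$ take $O(n\log n+q^2\log q)$ time. Consider an admissible pair
$(j,k)$. The function $A$ has $O(q^2/(jk))$ entries. The function $G$ has $O(q/k)$ entries,
which is also $O(q^2/(jk))$. Computing $A$, convolving, and inserting the new states thus
take $O(\frac{q^2}{jk}\log q)$ time. By Lemma~\ref{lem:class}, computing $G$ takes
$O((\frac{q^2}{jk}+q\log q)\log(nq))$ time. There are $O(q\log q)$ pairs with $jk\leq q$,
and $\sum_{j,k\leq q}\frac1{jk}=O(\log^2q)$. Hence rounds $1,\ldots,q$ take
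\[
  \sum_{jk\leq q}O\Big(\Big(\frac{q^2}{jk}+q\log q\Big)\log(nq)\Big)
  =O\big(q^2\log^2q\,\log(nq)\big)
\]
time. This is $O(q^2\log^3q)$ if $n\leq q^3$, and $O(n\log n)$ otherwise. Building $x$
repeats at most one earlier use of Lemma~\ref{lem:class} per class, and the remaining work
is $O(n)$.
\end{proof}

Together, Lemmas~\ref{lem:reduce} and~\ref{lem:solve} prove Theorem~\ref{thm:main}.

We note that the algorithm is also polynomial in the bit model. For inputs consisting of
$L$-bit integers, every multiplier is a multiple of $1/q^2$, so the weight of a state is one
greedy weight plus a multiple of $1/q^2$. All numbers thus have $O(L+\log(nq))$ bits until
the final rounding. There, $u$ can be chosen with $O(L)$-bit integer entries, and each move
multiplies a common denominator of $x$ by one such entry.

\section{Conclusion}\label{sec:conclusion}
The nearly quadratic bound for Knapsack comes from two observations: only the number of
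items taken from each narrow profit class has to be integral, and each transition of the
dynamic program can use a grid proportional to the profit it earns. All our convolutions
already take nearly linear time, so a faster general $(\min,+)$-convolution algorithm does
not speed up this scheme directly. It would be interesting to know whether the same
relaxation leads to an $\widetilde{O}(n/\eps)$-time FPTAS, a bound asked for
in~\cite{CLMZ24}.

\end{document}
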